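\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cU}{\mathcal U}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator*{\E}{\mathbf E}
\DeclareMathOperator*{\pr}{\mathbf{Pr}}

\title{Stochastic Optimization with Oblivious Noise:\\ One Solution at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
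\maketitle

\begin{abstract}
We determine, up to logarithmic factors and for every fixed inlier rate, the query complexity of smooth nonconvex optimization under oblivious noise. In this model, due to Diakonikolas, Karmalkar, Park and Tzamos, each oracle response carries bounded-variance noise and a second additive error, which is arbitrary except that it vanishes with probability at least $\alpha$. From gradients alone one can in general find only a list of candidates, of size exponential in the inverse accuracy.

We show that the list disappears when the oracle also reports the function value, corrupted in the same way. For every $\alpha>0$ we give a polynomial-time algorithm that outputs a single $\eps$-stationary point after $\tilde O(\poly(1/\alpha)\,\eps^{-6})$ queries, in any dimension. It succeeds even if an adversary picks a new noise distribution in each round, knowing everything except the current query. We also prove that $\tilde\Omega(\eps^{-6})$ queries are necessary, even if the noise distribution is fixed, known and symmetric, it affects only $1\%$ of the responses, and the output may be a list. Oblivious noise therefore raises the optimal exponent of stochastic nonconvex optimization from $4$ to $6$.
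\end{abstract}

\section{Introduction}

Gradient noise in machine learning is often heavy-tailed~\cite{SSG19,Zhang20}, and corrupted data can make it biased as well. The standard theory covers centered noise with a finite moment. If $f:\R^d\to\R$ is $L$-smooth with $f(x_0)-\inf f\le\Delta$, and the noise has variance $\sigma^2$, then $\Theta(L\Delta\sigma^2/\eps^4)$ stochastic gradients are necessary and sufficient to find an \emph{$\eps$-stationary point}, that is, a point with $\norm{\nabla f(x)}\le\eps\le\sigma$~\cite{GL13,ACD23}.

Diakonikolas, Karmalkar, Park and Tzamos~\cite{DKPT23} asked how far the assumptions on the noise can be relaxed while optimization stays efficient, if nearly every sample may be corrupted. They added to each stochastic gradient an independent \emph{oblivious} error $\xi$, assuming only that $\pr[\xi=0]\ge\alpha$. Their algorithm outputs a list containing an $\eps$-stationary point, and its list size and cost are exponential in $\sigma^2/\eps^2$. They also showed that a list exponential in $\sigma/\eps$ is unavoidable, already for a constant $\alpha$. This leaves the following question.

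\begin{center}
\emph{When almost all responses are corrupted, can a single accurate solution be found\\ in polynomial time, and what is the optimal number of queries?}
\end{center}

The obstruction in~\cite{DKPT23} is that a shift of $\xi$ looks like a linear term added to $f$. It applies to oracles that report only gradients. A first-order oracle classically reports the value too, and in learning problems the loss is computed along with its gradient. We study this oracle, with both parts of the response corrupted. We also let the oblivious noise adapt to the past.

\begin{definition}[Query-Oblivious Noise Oracle]\label{def:oracle}
For each $x\in\R^d$ fix a mean-zero distribution $Q_x$ on $\R\times\R^d$. Its first component has variance at most $\sigma_0^2$, and its second has expected squared norm at most $\sigma^2$, where $\sigma_0,\sigma>0$. Round $t$ proceeds as follows.
\begin{enumerate}[itemsep=0pt]
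\item An adversary, who knows $f$, $(Q_x)$, the algorithm and all the randomness of earlier rounds, picks a distribution $D_t$ on $\R\times\R^d$ with $D_t(\{0\})\ge\alpha$. It is not revealed.
\item The algorithm chooses a query $q_t$, possibly using fresh random bits.
\item It receives $(f(q_t),\nabla f(q_t))+y_t+\xi_t$, where the \emph{observation noise} $y_t\sim Q_{q_t}$ and the \emph{oblivious noise} $\xi_t\sim D_t$ are drawn independently.
\end{enumerate}
\end{definition}

The oracle of~\cite{DKPT23} is the case in which $D_t$ is the same in every round and the value is discarded. As in the main lower bound of~\cite{ACD23}, the observation noise is any centered noise with the stated variance; it need not come from differentiating a sample function.

\subsection{Our Contributions}

Throughout, $f$ is $L$-smooth, $f(x_0)-\inf f\le\Delta$ and $0<\eps\le\sigma$. Algorithms know $L,\Delta,\sigma,\sigma_0$ and $\alpha$. The notation $\tilde O$ hides polylogarithmic factors in the parameters, none of which depends on $d$.

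Our first theorem removes the list and the exponential cost, for every inlier rate.

\begin{theorem}[A Single Solution in Polynomial Time]\label{thm:upper}
Let $\alpha,\delta\in(0,1)$. There is an algorithm that makes
\[
O\!\left(\frac{L\Delta\,\sigma^4}{\alpha^2\eps^6}\log\frac2\delta\right)
+\tilde O\!\left(\frac{\sigma^6}{\alpha^6\eps^6}+\frac{L\sigma_0\sigma^3}{\alpha^7\eps^5}\right)
\]
queries to any oracle of Definition~\ref{def:oracle}, runs in time polynomial in $d$ and this number, and outputs one point that is $\eps$-stationary with probability at least $1-\delta$.
\end{theorem}

The two features of the oracle that we exploit are both needed when $\alpha\le1/2$. Without values, a single solution cannot be identified~\cite{DKPT23}. If $D_t$ may depend on the current query, values do not help. Indeed, for $f_\pm(x)=\frac L2(x\mp1)^2$ the adversary can replace the response by that of the other function with probability $1/2$. The two functions then look the same, and they share no $\eps$-stationary point for $\eps<L$.

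Our second theorem shows that the exponent $6$ is optimal, even for benign oblivious noise.

\begin{theorem}[Lower Bound]\label{thm:lower}
There are universal constants $c,C>0$ with the following property. Let $\alpha\in(0,1)$, $L\Delta\ge C\eps^2$ and $\sigma_0\ge\sigma\eps/L$. Let $N,m\ge1$ be integers with
\[
N\log(16N)\le c\cdot\frac{1-\alpha}{\alpha}\cdot\frac{L\Delta\,\sigma^4}{\eps^6}.
\]
There are a dimension $d=O\big(\frac{L\Delta}{\eps^2}\log\frac{NmL\Delta}{\eps^2}\big)$ and a symmetric distribution $D$ with $D(\{0\})\ge\alpha$ such that the following holds. For every randomized algorithm that makes $N$ queries and outputs $m$ points, there are $f$ and $(Q_x)$ for which, with $D_t=D$ in every round, the output contains an $\eps$-stationary point with probability less than $1/2$.
\end{theorem}

The algorithm may know $D$ and may discard the values. The bound therefore also holds for list-decodable optimization from gradients, where the condition on $\sigma_0$ plays no role. Combining the two theorems gives the optimal rate.

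\begin{corollary}[Optimal Rate]\label{cor:rate}
Fix $\alpha\in(0,1)$. Suppose that $\eps/\sigma$ is below a universal constant, $L\Delta\ge\sigma^2$, and $\sigma\eps/L\le\sigma_0\le\Delta\sigma/\eps$. Then the worst-case number of queries needed to find an $\eps$-stationary point with probability $1/2$ is $\tilde\Theta(L\Delta\sigma^4/\eps^6)$.
\end{corollary}

In particular, for any fixed $\alpha,L,\Delta,\sigma,\sigma_0$ the complexity is $\tilde\Theta(\eps^{-6})$ as $\eps\to0$. We do not determine the exact dependence on $\alpha$: as $\alpha\to0$, the coefficient of $L\Delta\sigma^4/\eps^6$ lies between $\tilde\Omega(1/\alpha)$ and $O(1/\alpha^2)$.

Values can be dispensed with in two cases. One is when the gradient at the starting point is known (Lemma~\ref{lem:sgd}). The other is symmetric oblivious noise.

\begin{theorem}[Symmetric Noise]\label{thm:sym}
Suppose that the oracle reports only gradients, and that $D_t=D$ is symmetric with $\pr_{\xi\sim D}[\norm\xi\le\sigma^2/\eps]\ge\alpha$. Then $O(L\Delta\sigma^4/(\alpha^2\eps^6))$ queries suffice to output a point that is $\eps$-stationary with probability $9/10$.
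\end{theorem}

For fixed $\alpha$, Theorem~\ref{thm:lower} matches this bound up to a single logarithm.

\subsection{Related Work}

\paragraph{Optimization with Heavy-tailed Noise}
For centered noise with a bounded $p$-th moment, $p\in(1,2]$, the optimal rate is $\eps^{-(3p-2)/(p-1)}$~\cite{Zhang20}. Work without moment assumptions mostly relies on symmetry and on passing the gradient through a nonlinearity, an idea that goes back to Polyak and Tsypkin~\cite{PT79}. Armacki et al.~\cite{ABJK25} obtain the rate $\eps^{-4}$ when the whole noise has a symmetric density that is positive near zero. For mixtures of symmetric and asymmetric noise, \cite{AYS24} proves convergence to a neighborhood of stationarity. Puchkin et al.~\cite{PGKG24} treat convex problems whose noise density has a heavy symmetric part and a light antisymmetric part. Theorems~\ref{thm:lower} and~\ref{thm:sym} show that adding bounded-variance noise, whose law may vary with the query, to symmetric noise changes the worst-case exponent to exactly $6$.

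The closest algorithm to ours is the symmetrized estimator of~\cite{ABJK25}, which subtracts a stochastic gradient taken at a reference point. It needs the same noise distribution at both points, and either an exact reference gradient or centered noise with a finite moment. Comparison with a reference point is also the basis of~\cite{DKPT23}. We use it too, but we compute the reference gradient from corrupted data.

\paragraph{Robust Estimation}
Oblivious noise was first studied in regression; see~\cite{BJK15,DNS21}. List-decoding, and the use of a little trusted data to prune the list, appear in~\cite{CSV17}. Our function values play a similar role, although they are not trusted. Recent work on mean estimation under oblivious shifts~\cite{KKLZ26,DIKL26} uses the characteristic function of a known inlier distribution, whereas ours is unknown and changes with the query. Randomizing the query in order to cancel arbitrary external noise is a classical device~\cite{Gra04}. Our nonlinearity is the gradient of Fair's loss~\cite{Fair74}, and we use it in the spirit of self-concordant analysis~\cite{Bach10}.

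\paragraph{Lower Bounds}
The $\eps^{-4}$ bound of~\cite{ACD23} combines the chain of hidden directions from~\cite{CDHS20} with noise that reveals each direction rarely. We keep the chain but need a different way to hide it. Our information argument is a standard divergence decomposition, which is applied to nonconvex optimization in~\cite{SLO25}.

\subsection{Technical Overview}

\paragraph{The Exponent Six.}
Let $q=\eps^2/\sigma^2$ and $W=\sigma^2/\eps$. Noise of variance $\sigma^2$ can hide a gradient of size $\eps$ in a jump of size $W$ that has probability $q$. Ordinarily such a jump is seen after $1/q$ queries. If the oblivious noise makes the same jump with constant probability, we must instead detect a change of $q$ in that probability, which takes $1/q^2$ queries. Paying this at each of $L\Delta/\eps^2$ steps gives $\eps^{-6}$.

\paragraph{Descent Against an Anchor.}
Suppose that we know $\nabla f(x_0)$. In each round a fair coin decides whether we query the current iterate or $x_0$, so both queries face the same $D_t$. We pass the response through $F(z)=z/(1+\norm z)$ at scale $W$ and use the two kinds of rounds with opposite signs. The map $F$ is monotone, so every value of $\xi$ produces a descent direction on average. Moreover, the bias that the observation noise causes at a point is bounded by a small multiple of the least curvature of $F$ at that same point. Outliers therefore pay for their own bias, however many of them there are.

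\paragraph{Finding the Anchor.}
The vector $\nabla f(x_0)$ lies within $\eps$ of the span of $k=\tilde O(\sigma^2/(\alpha\eps^2))$ responses. We find its coordinates in this span from the fundamental theorem of calculus. Along a segment, the change in $f$ determines the average slope, and comparisons of gradients determine how this average differs from the slope at $x_0$. Only differences are measured, so the oblivious noise cancels. Long segments tame the noise in the values. Placing them at random reduces the variance of the gradient noise along them to $\tilde O(\sigma^2/k)$. Each coordinate then costs $\tilde O(\eps^{-4})$ queries, and the total is again $\tilde O(\eps^{-6})$.

\paragraph{A Chain with Locks.}
The usual hard instance reveals a new orthogonal direction at each step. One fixed noise distribution cannot jump along all of these directions with constant probability. We therefore put a lock on each link of the chain. Its key is a vector in a space of logarithmic dimension that all links share. A scalar address selects which key the gradient currently points to. The oblivious noise only has to mask the address, this small space and the function value. Every key must be learned, at a cost of $\tilde\Omega(1/q^2)$ queries each.

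\section{Preliminaries}

\paragraph{Basic Notation}
Norms are Euclidean, $[n]=\{1,\dots,n\}$, and $C$ denotes a universal constant that may change from line to line. We write $\cF_t$ for everything that precedes the choice of the $t$-th query, including $D_t$. In every dimension we set
\[
F(z)=\frac{z}{1+\norm z},\qquad w(z)=\frac1{(1+\norm z)^2},\qquad\text{and, for }r\ge0,\quad \psi(r)=\frac{r^2}{1+r}.
\]
Smoothness gives $\norm{\nabla f(x_0)}^2\le2L\Delta$. In the upper bounds we may thus assume $L\Delta\ge\eps^2/2$, since otherwise $x_0$ is a solution.

\paragraph{Facts}
The next two lemmas are proved in Appendix~\ref{app:score}.

\begin{lemma}\label{lem:score}
Let $z,v$ be vectors and let $y$ be a random vector with $\E\norm y^2\le s^2$. Then:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\norm{F(z+v)-F(z)}\le2\norm v\sqrt{w(z)}$.
\item $\ip{v}{F(z+v)-F(z)}\ge\psi(\norm v)\max\{w(z),w(z+v)\}$.
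\item If $\E y=0$, then $\norm{\E F(z+y)-F(z)}\le3s^2w(z)$.
\item $(1+s)^{-2}w(z)\le\E w(z+y)\le(1+s)^2w(z)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Drift]\label{lem:drift}
Let $0<s\le1/9$. Let $z$ be any random vector and let $\lambda=\E w(z)$. Let $y,y'$ be centered and independent of $z$, with $\E\norm y^2,\E\norm{y'}^2\le s^2$. For fixed vectors $v,b$ with $\norm b\le s^2\sqrt\lambda$, set
\[
\Gamma=\E\big[F(z+v+y)-F(z+b+y')\big].
\]
If $\norm v\ge68s^2$, then $\ip v\Gamma\ge\lambda\psi(\norm v)/2$. For every $v$, $\ip v\Gamma\ge\lambda\,(\psi(\norm v)/2-C_0s^4)$, where $C_0=4624$.
\end{lemma}

We use the Chernoff and Azuma--Hoeffding inequalities, and the chain rule, joint convexity and data-processing inequality for KL divergence. We also use the following standard facts.

\begin{fact}\label{fact:standard}
(i) $\KL(\Poi(a)\,\|\,\Poi(b))\le(a-b)^2/b$.
(ii) For every event $E$, $\KL(P\,\|\,Q)\ge P(E)\log(1/Q(E))-\log2$.
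(iii) For $n\ge2$ there are $n$ unit vectors with pairwise distances at least $1$ in dimension $O(\log n)$.
\end{fact}

\section{Gradient Estimation}

In this section we estimate $\nabla f(x)$ at a given point $x$. The basic step is scalar location estimation. The estimator of~\cite{DKPT23} has exponential cost and needs a fixed noise distribution, so we first give one that suits our setting.

A \emph{probe} picks a query, possibly at random. It reports a fixed linear functional of the response, minus an offset that may depend on its random choice. The \emph{mean} and \emph{variance} of a probe are those of its report when $\xi=0$. Two probes are \emph{compatible} if they use the same functional.

\begin{algorithm}[ht]
\caption{Scalar Comparison: Compare$(A,B,s,\tau,\delta)$}\label{alg:compare}
\begin{enumerate}[itemsep=0pt]
\item Divide all reports by $W=68s^2/\tau$.
\item Use probe $A$ for $K=\lceil(2/\alpha)\log(4/\delta)\rceil$ rounds, and let $\mathcal C$ be the set of reports.
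\item For $n=\lceil C(s/\tau)^4\alpha^{-2}\log(K/\delta)\rceil$ rounds, choose $A$ or $B$ by a fair coin and get a report $X_t$. Let $I_A$ and $I_B$ be the two sets of rounds.
\item Let $\hat\theta\in\mathcal C$ maximize $M(\theta)=\sum_{t\in I_A}w(X_t-\theta)$.
\item Return $W$ times the zero of $\Psi_{\hat\theta}$, where $\Psi_\theta(u)=\sum_{t\in I_B}F(X_t+u-\theta)-\sum_{t\in I_A}F(X_t-\theta)$.
\end{enumerate}
\end{algorithm}

\begin{lemma}[Comparison]\label{lem:compare}
Let $A,B$ be compatible probes with means $\mu_A,\mu_B$ and variances at most $s^2$, and let $0<\tau\le s$. Algorithm~\ref{alg:compare} makes $\tilde O((s/\tau)^4/\alpha^2)$ queries. With probability $1-\delta$, it returns $\mu_A-\mu_B$ up to error $\tau$.
\end{lemma}

\begin{proof}
We work in units of $W$. The variance bound becomes $\bar s^2$ with $\bar s=\tau/(68s)\le1/68$, and the target error becomes $\bar\tau=68\bar s^2\le1$. A report of $A$ has the form $\mu_A+y+\xi_t$, and a report of $B$ has the form $\mu_B+y+\xi_t$. Given $\cF_t$ and the probe, $y$ is centered with variance at most $\bar s^2$ and is independent of $\xi_t$. By compatibility, the scalar $\xi_t$ has the same conditional law for both probes. It vanishes with probability at least $\alpha$.

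By Chebyshev's inequality, each report in Step 2 is within $1$ of $\mu_A$ with conditional probability at least $\alpha/2$. So with probability $1-\delta/4$ some $\theta^*\in\mathcal C$ is within $1$ of $\mu_A$. We condition on such an outcome of Step 2.

For $\theta\in\mathcal C$, put $z_t=\mu_A+\xi_t-\theta$ and $\Lambda(\theta)=\sum_t\E[w(z_t)\mid\cF_t]$. Put $u_\pm=\mu_A-\mu_B\pm\bar\tau$. For a sum over the rounds of Step 3, we use a bar for the sum of the conditional means of its terms. Lemma~\ref{lem:score}(d) gives
\[
\overline M(\theta)\le\Lambda(\theta),\qquad
\overline M(\theta^*)\ge\frac n2\cdot\frac{\alpha}{4(1+\bar s)^2}\ge\frac{\alpha n}{10}.
\]
In a round of $B$ we have $X_t+u_\pm-\theta=z_t\pm\bar\tau+y$. Lemma~\ref{lem:drift} with $v=\pm\bar\tau$ and $b=0$ therefore gives
\[
\pm\overline\Psi_\theta(u_\pm)\ge\frac12\cdot\frac{\psi(\bar\tau)}{2\bar\tau}\,\Lambda(\theta)\ge\frac{\bar\tau\Lambda(\theta)}8 .
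\]
All terms are bounded by $1$. By the Azuma--Hoeffding inequality, with probability $1-\delta/2$ each of the at most $3K$ sums $M(\theta)$ and $\Psi_\theta(u_\pm)$ is within $e=O(\sqrt{n\log(K/\delta)})$ of its barred version. Our choice of $n$ makes $e<\bar\tau\alpha n/160$. Hence
\[
\Lambda(\hat\theta)\ge M(\hat\theta)-e\ge M(\theta^*)-e\ge\alpha n/10-2e\ge\alpha n/20 .
\]
It follows that $\Psi_{\hat\theta}(u_-)<0<\Psi_{\hat\theta}(u_+)$. Since $\Psi_{\hat\theta}$ is increasing, its zero lies between $u_-$ and $u_+$.
\end{proof}

We now turn comparisons into an estimate of the gradient itself. In Algorithm~\ref{alg:grad}, every call to Compare uses failure probability $\delta/(2k(M+2))$, and $g$ denotes the gradient part of a response.

\begin{algorithm}[ht]
\caption{Gradient Estimation: Gradient$(x,\eps,\delta)$}\label{alg:grad}
\begin{enumerate}[itemsep=1pt]
\item Let $n_1=\lceil8\sigma^2/\eps^2\rceil$ and $n_2=\lceil\log_2(8/\delta)\rceil$. Query $x$ for $\lceil8n_1n_2/\alpha\rceil$ rounds. Let $V$ be the span of the reported gradients and let $k=\dim V$. If $k=0$, return $0$.
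\item Set $\tau=\eps/(6\sqrt k)$, $\rho=\sqrt k\,\sigma_0/\sigma$, $M=\lceil L\rho/\tau\rceil$, $\ell=8\log(8k(M+1)/\delta)$ and $s^2=\ell\sigma^2/k$.
\item Draw a uniformly random orthonormal basis $e_1,\dots,e_k$ of $V$ and an independent standard Gaussian $\zeta$ in $V$. Put $p_{j,i}=x+\rho\zeta+(i/M)\rho e_j$ for $j\in[k]$ and $0\le i\le M$.
\item For each $j\in[k]$:
\begin{enumerate}[itemsep=0pt]
\item Compare the values at $p_{j,M}$ and $p_{j,0}$, with variance $\sigma_0^2$ and error $\rho\tau$. Call the result $a_j$.
\item For each $i\in[M]$, compare $\ip g{e_j}$ at $p_{j,i}$ and at $x$, with variance $s^2$ and error $s$. Call the result $r_i$, and let $\bar r$ be the average of the $r_i$.
\item Let $A$ be the probe that picks $i\in[M]$ uniformly, queries $p_{j,i}$ and reports $\ip g{e_j}-r_i+\bar r$. Compare $A$ with $\ip g{e_j}$ at $x$, with variance $2s^2$ and error $\tau$. Call the result $b_j$.
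\end{enumerate}
\item Return $\hat c=\sum_j(a_j/\rho-b_j)\,e_j$.
\end{enumerate}
\end{algorithm}

\begin{lemma}[Gradient Estimation]\label{lem:grad}
Algorithm~\ref{alg:grad} makes $\tilde O\big(\sigma^6/(\alpha^3\eps^6)+L\sigma_0\sigma^3/(\alpha^4\eps^5)\big)$ queries. With probability $1-\delta$, its output satisfies $\norm{\hat c-\nabla f(x)}\le\eps$.
\end{lemma}

\begin{proof}
Let $c=\nabla f(x)$, and let $\Sigma(p)$ be the covariance of the gradient part of $Q_p$. We use two claims, proved in Appendix~\ref{app:claims}.

\begin{claim}\label{claim:span}
With probability $1-\delta/4$, the distance from $c$ to $V$ is at most $\eps/2$.
\end{claim}

\begin{claim}\label{claim:var}
Given $V$, with probability $1-\delta/4$ we have $e_j^\top\Sigma(p)e_j\le s^2$ for every $j\in[k]$ and every $p\in\{x,p_{j,1},\dots,p_{j,M}\}$.
\end{claim}

Assume both conclusions. Fix $j$, put $d_i=\ip{\nabla f(p_{j,i})-c}{e_j}$, and let $\bar d$ be the average of $d_1,\dots,d_M$. The variance bounds in Steps 4(a) and 4(b) are valid. If the calls in Step 4(b) succeed, then $|r_i-d_i|\le s$ for all $i$. The probe $A$ then has mean $\ip c{e_j}+\bar d$ and variance at most $2s^2$, so the bound in Step 4(c) is valid too. By Lemma~\ref{lem:compare} and a union bound, all $k(M+2)$ calls succeed with probability $1-\delta/2$. In that case
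\[
\Big|\frac{a_j}\rho-\frac{f(p_{j,M})-f(p_{j,0})}{\rho}\Big|\le\tau,\qquad|b_j-\bar d|\le\tau .
\]
Comparing the integral of the slope along the segment with its Riemann sum gives
\[
\Big|\frac{f(p_{j,M})-f(p_{j,0})}\rho-\ip c{e_j}-\bar d\Big|\le\frac{L\rho}M\le\tau .
\]
Thus $|\ip{\hat c-c}{e_j}|\le3\tau$ for each $j$, and $\norm{\hat c-c}\le3\tau\sqrt k+\eps/2=\eps$.

In Steps 4(a) and 4(c), the ratio of standard deviation to error is $\tilde O(\sigma/\eps)$. In Step 4(b) it is $1$. The total number of queries is therefore $\tilde O\big(k\alpha^{-2}(\sigma^4/\eps^4+M)\big)$. Substituting $k=\tilde O(\sigma^2/(\alpha\eps^2))$ and $M=\lceil6Lk\sigma_0/(\sigma\eps)\rceil$ gives the stated bound.
\end{proof}

\section{Algorithmic Results for Stochastic Optimization}

Let $c_0\le1/9$ be a small universal constant, and set
\[
s=\frac{c_0\eps}{\sigma},\qquad W=\frac\sigma s,\qquad h=\frac{\alpha Ws^4}L,\qquad\Lambda=\Big\lceil\frac{\Delta}{hWs^4}\Big\rceil=O\Big(\frac{L\Delta\sigma^4}{\alpha\eps^6}\Big).
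\]
Note that $Ws^2=c_0\eps$. In this section $\xi_t$ denotes the gradient part of the oblivious noise.

\subsection{Proof of Theorem~\ref{thm:upper}: A Single Solution}

The adversary controls how informative each round is. The algorithm measures this through weights $\omega_t$, and uses them to decide when to stop and which iterate to return.

\begin{algorithm}[ht]
\caption{Anchored Descent: Descent$(x_0,\hat c)$}\label{alg:sgd}
\begin{enumerate}[itemsep=1pt]
\item Set $x_1=x_0$. For $t=1,\dots,n=\lceil32\Lambda/\alpha\rceil$, toss a fair coin.
\begin{enumerate}[itemsep=0pt]
\item On heads, query $x_t$ to get a gradient $g$. Set $G_t=F(g/W)$ and $\omega_t=0$.
\item On tails, query $x_0$ to get a gradient $g$. Set $G_t=-F((g-\hat c)/W)$ and $\omega_t=w((g-\hat c)/W)$.
\item Set $x_{t+1}=x_t-hG_t$.
\item If $\sum_{i\le t}\omega_i\ge\Lambda$, stop and return $x_i$, where $i\le t$ is drawn with probability proportional to $\omega_i$.
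\end{enumerate}
\item If the loop ends without stopping, return $x_0$.
\end{enumerate}
\end{algorithm}

\begin{lemma}[Anchored Descent]\label{lem:sgd}
Suppose that $\norm{\hat c-\nabla f(x_0)}\le c_0\sqrt\alpha\,\eps$. Algorithm~\ref{alg:sgd} makes $O(L\Delta\sigma^4/(\alpha^2\eps^6))$ queries, uses no function values, and returns an $(\eps/2)$-stationary point with probability at least $1/2$.
\end{lemma}

\begin{proof}
Put
\[
v_t=\nabla f(x_t)/W,\quad\psi_t=\psi(\norm{v_t}),\quad z_t=\xi_t/W,\quad\lambda_t=\E[w(z_t)\mid\cF_t],\quad b=(\nabla f(x_0)-\hat c)/W .
\]
Then $\lambda_t\ge\alpha$ and $\norm b\le s^2\sqrt{\lambda_t}$. The coin is independent of $\cF_t$ and $\xi_t$, so
\[
2\E[G_t\mid\cF_t]=\E[F(z_t+v_t+y)-F(z_t+b+y')\mid\cF_t].
\]
Here $y$ and $y'$ are the observation noises at $x_t$ and $x_0$ divided by $W$, and they have second moments at most $s^2$. We combine Lemma~\ref{lem:drift} with smoothness, the bound $\norm{G_t}\le1$, and the bound $Lh^2/2\le hWs^4\lambda_t/2$. With $C_1=2C_0+2$, this gives
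\begin{equation}\label{eq:descent}
\E[f(x_{t+1})-f(x_t)\mid\cF_t]\le-hW\ip{v_t}{\E[G_t\mid\cF_t]}+\frac{Lh^2}2\le-\frac{hW}4\lambda_t(\psi_t-C_1s^4).
\end{equation}
Since $\E\norm{b+y'}^2\le2s^2$ and $(1+\sqrt2s)^2\le2$, Lemma~\ref{lem:score}(d) gives
\begin{equation}\label{eq:weights}
\lambda_t/4\le\E[\omega_t\mid\cF_t]\le\lambda_t .
\end{equation}

Let $R\le n$ be the number of rounds performed. The event $\{t\le R\}$ is determined by $\cF_t$, and $\sum_{t\le R}\omega_t\le\Lambda+1\le2\Lambda$. By \eqref{eq:weights}, $\E\sum_{t\le R}\lambda_t\le8\Lambda$. Hence $\E R\le8\Lambda/\alpha$, and by Markov's inequality the algorithm stops in Step 1(d) with probability at least $3/4$. Call this event $E$. Summing \eqref{eq:descent} over $t\le R$ and using \eqref{eq:weights} again,
\[
\E\sum_{t\le R}\omega_t\psi_t\le\E\sum_{t\le R}\lambda_t\psi_t\le\frac{4\Delta}{hW}+8C_1s^4\Lambda\le C_2s^4\Lambda,\qquad C_2=4+8C_1.
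\]
On $E$ the total weight is at least $\Lambda$, so the returned index $i$ satisfies $\E[\psi_i\mathbf 1_E]\le C_2s^4$. Therefore, with probability at least $1/2$, the event $E$ holds and $\psi_i\le4C_2s^4$. For small $c_0$ this is at most $1/2$, which forces $\norm{v_i}\le1$ and $\norm{v_i}^2\le2\psi_i$. We conclude that $\norm{\nabla f(x_i)}\le\sqrt{8C_2}\,c_0\eps\le\eps/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Compute $\hat c=\mathrm{Gradient}(x_0,c_0\sqrt\alpha\,\eps,\delta/4)$. Run Descent$(x_0,\hat c)$ $r=\lceil\log_2(4/\delta)\rceil$ times. Estimate the gradient at each of the $r$ outputs to error $\eps/4$, with failure probability $\delta/(4r)$ each. Return the output whose estimate has the least norm.

Lemmas~\ref{lem:grad} and~\ref{lem:sgd} hold against every adversary, and hence conditionally on any past. With probability at least $1-3\delta/4$, all the estimates are accurate and some run returns an $(\eps/2)$-stationary point. The selected point is then $\eps$-stationary. The two lemmas give the stated number of queries.

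For the running time, the only step that needs comment is finding the zero in Algorithm~\ref{alg:compare}. We have $\norm{\nabla f(x_0)}\le\sqrt{2L\Delta}$, all iterates lie within $hn$ of $x_0$, and with probability $1-\delta/4$ all the Gaussian vectors $\zeta$ have polynomially bounded norm. By smoothness, every difference passed to Compare is then at most a polynomial multiple of its target error. Logarithmically many bisection steps suffice, and halving the target error absorbs their inaccuracy.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sym}: Symmetric Noise}

\begin{proof}
Query $x_t$ in every round to get $g$, and set $x_{t+1}=x_t-hF(g/W)$. After $n=\lceil\Lambda/\alpha\rceil$ rounds, return a uniformly random one of $x_1,\dots,x_n$.

Let $z=\xi/W$. Since $W\ge\sigma^2/\eps$, we have $\lambda=\E w(z)\ge\alpha/4$. Since $F$ is odd, $\E F(z)=0$. So the conditional mean of $F(g/W)$ is the vector $\Gamma$ of Lemma~\ref{lem:drift} with $v=v_t$ and $b=y'=0$. As in \eqref{eq:descent},
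\[
\E[f(x_{t+1})-f(x_t)\mid\cF_t]\le-\tfrac12hW\lambda\,(\psi_t-Cs^4).
\]
Summing gives $\frac1n\sum_t\E\psi_t\le Cs^4+8\Delta/(\alpha hWn)=O(s^4)$. For small $c_0$, Markov's inequality finishes the proof as in Lemma~\ref{lem:sgd}.
\end{proof}

\section{Lower Bound for Stochastic Optimization}

We first work in units where the smoothness is a constant, the target accuracy is $1/10$, and the observation noise has total variance at most $\bar\sigma^2$. The chain has $T$ links and the starting point is the origin.

\subsection{The Hard Function}

Let $\phi(y)=\sqrt{1+\norm y^2}$. Fix smooth, radial, radially nonincreasing functions $\chi$ and $\kappa$ with values in $[0,1]$, both constant near the origin, such that
\begin{itemize}[itemsep=0pt]
\item $\chi(y)=1$ for $\norm y\le1/8$, and $\chi(y)=0$ for $\norm y\ge1/4$;
\item $\kappa(y)=0$ for $\norm y\ge1/3$, and $\norm{\nabla\kappa(y)}\ge1$ for $1/8\le\norm y\le1/4$.
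\end{itemize}
We use the same radial profiles in every dimension. Fix also a smooth nondecreasing $S:\R\to[0,1]$ that equals $0$ on $(-\infty,-1/8]$ and $1$ on $[1/8,\infty)$. Let $r(a)=\int_{-\infty}^aS$.

By Fact~\ref{fact:standard}(iii), there are sets $\cU\subset\R^k$ and $\Theta\subset\R^{k'}$ of unit vectors, each with pairwise distances at least $1$, such that
\[
|\cU|=32N^2,\qquad|\Theta|=32N(NT+m),\qquad k=O(\log(16N)),\qquad k'=O(\log(16NTm)).
\]
An instance is given by \emph{keys} $u_1,\dots,u_T\in\cU$ and \emph{directions} $\theta_1,\dots,\theta_T\in\Theta$. The variables are an address $a\in\R$, a register $z\in\R^k$, and blocks $x_1,\dots,x_T\in\R^{k'}$. Put $h_0=1$ and $h_{T+1}=0$, and for $j\in[T]$ define
\[
h_j=\chi(x_j-\theta_j),\qquad
g_j=1-(1-h_{j+1})\big(1-h_{j-1}\,\chi(a-j)\,\chi(z-u_j)\big).
\]
Here $h_j$ records whether link $j$ is solved. The gate $g_j$ is open if the next link is solved. It is also open if the previous link is solved, the address is $j$, and the register holds the $j$-th key. Let
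\[
U(a)=\sum_{j=1}^T\chi(a-j)\,u_j,\qquad
V=-a+2\sum_{j=1}^T(1-h_j)\big(r(a-j)-r(a-j-1)\big)+2r(a-T-1).
\]
For universal constants $1\le K_1\le K_2\le K_3$, each sufficiently large in terms of the previous ones, define
\[
\Phi=\sum_{j=1}^T\phi(x_j-g_j\theta_j)+K_1\phi(z-U(a))+K_2V-K_3\sum_{j=1}^T\kappa(x_j-\theta_j).
\]

\begin{lemma}\label{lem:smooth}
The function $\Phi$ is $L_0$-smooth for a universal $L_0\ge1$, has a global minimum, and satisfies $\Phi(0)-\min\Phi\le CT$.
\end{lemma}

The proof is in Appendix~\ref{app:smooth}. The next lemma shows that no stationary point can be found before the last link is solved.

\begin{lemma}\label{lem:nostat}
If $\norm{\nabla\Phi}\le1/10$ at a point, then $\norm{x_T-\theta_T}\le1/4$ there.
\end{lemma}

\begin{proof}
We use that $\norm{\nabla\phi}\le1$, and that near any point at most one gate depends on $(a,z)$.

\emph{Step 1: each $h_j$ is locally constant, with value $0$ or $1$.}
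Suppose that $1/8\le\norm{x_j-\theta_j}\le1/4$. The last sum in $\Phi$ contributes a vector of norm at least $K_3$ to $\nabla_{x_j}\Phi$. The only other contributions come from $V$ and from the terms with indices $j-1,j,j+1$ in the first sum. Together they have norm at most $CK_2$. This is impossible for large $K_3$.

\emph{Step 2: if $g_j=1$, then $h_j=1$.}
By Step 1, in this case
\[
\nabla_{x_j}\Phi=\nabla\phi(x_j-\theta_j)-K_3\nabla\kappa(x_j-\theta_j).
\]
Both terms are nonnegative multiples of $x_j-\theta_j$. If $h_j=0$, then $\norm{x_j-\theta_j}>1/4$, and the first term has norm greater than $1/5$, a contradiction.

Since $h_{j+1}=1$ implies $g_j=1$, Step 2 shows that $h_0\ge h_1\ge\dots\ge h_T$. Suppose that $h_T=0$, and let $j$ be the first index with $h_j=0$.

\emph{Step 3: $|a-j|<1/8$.}
The sum in $\partial_aV$ telescopes to give $\partial_aV=-1+2S(a-j)$. If $|a-j|\ge1/8$, then $|\partial_a\Phi|\ge K_2-CK_1$, which is impossible for large $K_2$.

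\emph{Step 4: $\norm{z-u_j}<1/8$.}
By Step 3, $U(a)=u_j$. If $\norm{z-u_j}\ge1/8$, then $\norm{\nabla_z\Phi}\ge K_1/9-C$, which is impossible for large $K_1$.

Steps 3 and 4, together with $h_{j-1}=1$, give $g_j=1$. Step 2 then gives $h_j=1$, a contradiction. Hence $h_T=1$, which implies the lemma.
\end{proof}

\subsection{The Noise}

Write $\Phi=\Phi_0+H$, where
\[
H(a,z)=K_1\big(\phi(z-U(a))-\phi(z)\big).
\]
The term $H$ guides the register to the key, and it is the part of $\Phi$ that we hide. It affects only $n=k+2$ coordinates of a response: the value and the derivatives in $a$ and $z$. Let $\beta=(H,\partial_aH,\nabla_zH)\in\R^n$. Since $\norm U\le1$, $\norm{U'}\le C$ and $\phi$ is $1$-Lipschitz, we have $\norm\beta\le B$ for a universal $B$. The noise below is zero outside these $n$ coordinates.

\paragraph{Observation Noise}
Let $W=\bar\sigma^2/(B\sqrt n)$. Let $J$ have independent coordinates $J_i=W\,\mathrm{sign}(\beta_i)\,\Poi(|\beta_i|/W)$, and set $y=J-\beta$. Then $\E y=0$ and $\E\norm y^2=W\sum_i|\beta_i|\le\bar\sigma^2$. The response to a query is
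\begin{equation}\label{eq:response}
(\Phi_0,\nabla\Phi_0)+J+\xi .
\end{equation}

\paragraph{Oblivious Noise}
Let $\mu=\frac1{2n}\log\frac2{1+\alpha}$, so that $\mu\ge\frac{1-\alpha}{4n}$. Draw a rate $\nu$ equal to $\mu$ with probability $\frac{2\alpha}{1+\alpha}$, and to $\mu/\alpha$ otherwise. Set $\xi_i=W(P_i-P_i')$, where the $2n$ variables $P_i,P_i'$ are independent $\Poi(\nu)$ given $\nu$. The law $D$ of $\xi$ is symmetric, does not depend on the keys or directions, and satisfies
\[
\pr[\xi=0]\ge\frac{2\alpha}{1+\alpha}\,e^{-2n\mu}=\alpha .
\]

\begin{lemma}\label{lem:kl}
At every query, $\KL(J+\xi\,\|\,\xi)\le I$, where $I=12B^4\alpha n^2/((1-\alpha)\bar\sigma^4)$.
\end{lemma}

\begin{proof}
Given $\nu$, adding $J_i$ has the same effect as raising the rate of one of $P_i,P_i'$ by $|\beta_i|/W$. By joint convexity, data processing and Fact~\ref{fact:standard}(i), the divergence is at most $\E[1/\nu]\,\norm\beta^2/W^2$. Now $\E[1/\nu]\le3\alpha/\mu\le12\alpha n/(1-\alpha)$, and $\norm\beta^2/W^2\le B^4n/\bar\sigma^4$.
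\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}: Every Key Must Be Learned}

\begin{proof}
Draw all keys and directions independently and uniformly. Let $P$ be the joint law of these secrets, the algorithm's random bits and the transcript. Suppose that, with probability at least $1/2$, some output point has $\norm{\nabla\Phi}\le1/10$.

Let $N_j$ be the number of queries with $|a-j|<1/4$. These intervals are disjoint, so we can fix $j\in[T]$ with $\E_PN_j\le N/T$. Call a query a \emph{hit} if $\norm{z-u_j}<1/2$, or if $\norm{x_i-\theta_i}<1/2$ for some $i\ge j$. Let $E$ be the event that some query is a hit, or that some output point has $\norm{x_T-\theta_T}<1/2$. By Lemma~\ref{lem:nostat}, $P(E)\ge1/2$.

Define a second experiment $Q$ by making two changes to \eqref{eq:response}. In $\Phi_0$, replace $h_i$, $g_i$ and $\kappa(x_i-\theta_i)$ by $0$ for all $i\ge j$. At queries with $|a-j|<1/4$, replace $J$ by $0$. At all other queries the law of $J$ does not depend on $u_j$. So under $Q$, the queries and the output are independent of $u_j,\theta_j,\dots,\theta_T$. An open ball of radius $1/2$ contains at most one point of $\cU$, and likewise of $\Theta$. Hence
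\[
Q(E)\le\frac N{|\cU|}+\frac{NT+m}{|\Theta|}=\frac1{16N}.
\]

Near a query that is not a hit, $\chi(z-u_j)$ vanishes, and so do $h_i$ and $\kappa(x_i-\theta_i)$ for all $i\ge j$. It follows that $g_i$ vanishes there for all $i\ge j$. The first change therefore does not affect the response to such a query. Given the secrets, the two response laws are equal unless $|a-j|<1/4$. In that case they are translates, by the same vector, of the laws of $J+\xi$ and $\xi$.

Stop both experiments at the first hit, without answering it, and call the resulting laws $\bar P$ and $\bar Q$. The event $E$ is determined by the stopped experiment. Fact~\ref{fact:standard}(ii), the chain rule and Lemma~\ref{lem:kl} give
\[
\tfrac14\log(16N)\le\tfrac12\log(16N)-\log2\le\KL(\bar P\,\|\,\bar Q)\le I\cdot\E\nolimits_PN_j\le\frac{IN}T .
\]
Since $n=O(\log(16N))$, there is a universal $c'>0$ such that
\begin{equation}\label{eq:lb}
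N\log(16N)\ge c'\,\frac{1-\alpha}\alpha\,T\bar\sigma^4 .
\end{equation}
If \eqref{eq:lb} fails, then the average success probability is below $1/2$, and so is the success probability on some fixed instance.

It remains to rescale. Let $\gamma=10\eps L_0/L$ and $f(x)=10\eps\gamma\,\Phi(x/\gamma)$. Then $f$ is $L$-smooth, and $\norm{\nabla f(x)}\le\eps$ exactly when $\norm{\nabla\Phi(x/\gamma)}\le1/10$. Multiply the value part of both noises by $10\eps\gamma$ and the gradient part by $10\eps$. Take $\bar\sigma=\sigma/(100L_0\eps)$. The observation noise then has standard deviation at most $\sigma\eps/L\le\sigma_0$ in the value and at most $\sigma$ in the gradient. By Lemma~\ref{lem:smooth}, $f(0)-\min f\le C\eps^2T/L$. So we may take an integer $T=\Theta(L\Delta/\eps^2)$ for which this is at most $\Delta$. Now $T\bar\sigma^4=\Theta(L\Delta\sigma^4/\eps^6)$, and \eqref{eq:lb} fails if the constant $c$ of the theorem is small enough. The dimension is $d=1+k+Tk'$.
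\end{proof}

\section{Conclusion}

Corrupted function values make it possible to optimize in polynomial time, with a single output, at any positive inlier rate. The optimal number of queries is $\tilde\Theta(\eps^{-6})$. This exponent is the same for a known symmetric noise distribution that is rarely nonzero and for an adaptive adversary who corrupts almost every response. Two gaps remain in the leading term: the factor $1/\alpha$ between Theorems~\ref{thm:upper} and~\ref{thm:lower}, and the logarithm in the lower bound. We have also made no attempt to optimize the powers of $\alpha$ in the cost of finding the anchor.

\appendix
\section*{Supplementary Material}

\paragraph{Organization}
Appendix~\ref{app:score} proves the properties of the nonlinearity. Appendix~\ref{app:claims} proves the two claims used for gradient estimation. Appendix~\ref{app:smooth} checks the regularity of the hard function.

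\section{Properties of the Nonlinearity}\label{app:score}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
Write $a=1+\norm z$ and $\delta(v)=\norm{z+v}-\norm z$, so that $|\delta(v)|\le\norm v$. A direct calculation gives
\begin{equation}\label{eq:identity}
F(z+v)-F(z)=\frac{v-\delta(v)F(z+v)}{a}.
\end{equation}

(a) This follows from \eqref{eq:identity} and $\norm F\le1$.

(b) The Jacobian of $F$ at $z$ is symmetric, with eigenvalue $1/a^2$ along $z$ and $1/a$ in the orthogonal directions. It is therefore at least $w(z)$ times the identity. Integrating along the segment,
\[
\ip v{F(z+v)-F(z)}\ge\norm v^2\int_0^1\frac{dt}{(a+t\norm v)^2}=\frac{\norm v^2}{a(a+\norm v)}\ge w(z)\,\psi(\norm v).
\]
Replacing $(z,v)$ by $(z+v,-v)$ gives the same bound with $w(z+v)$.

(c) By \eqref{eq:identity} and $\E y=0$,
\[
\E F(z+y)-F(z)=-\frac{\E[\delta(y)]\,F(z)}a-\frac{\E\big[\delta(y)(F(z+y)-F(z))\big]}a .
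\]
By (a), the second term has norm at most $2s^2/a^2$. The first vanishes if $z=0$. Otherwise, Jensen's inequality gives
\[
0\le\E\delta(y)\le\sqrt{\norm z^2+s^2}-\norm z\le\frac{s^2}{2\norm z},
\]
so the first term has norm at most $s^2/(2a^2)$.

(d) The ratio of $1+\norm{z+y}$ to $1+\norm z$ lies between $(1+\norm y)^{-1}$ and $1+\norm y$. Moreover $\E(1+\norm y)^2\le(1+s)^2$, and $\E(1+\norm y)^{-2}\ge(1+s)^{-2}$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
Let $\lambda^*=\E\max\{w(z),w(z+v)\}$. By Lemma~\ref{lem:score}(d), applied to a constant vector, $\lambda\le\lambda^*\le(1+\norm v)^2\lambda$ and $w(z+b)\le4w(z)$. By parts (a) and (c),
\[
\norm{\Gamma-\E[F(z+v)-F(z)]}\le3s^2\E w(z+v)+3s^2\E w(z+b)+2\norm b\E\sqrt{w(z)}\le(3+12+2)s^2\lambda^* .
\]
The last step uses $\E\sqrt{w(z)}\le\sqrt\lambda$. Together with part (b), this gives
\[
\ip v\Gamma\ge\lambda^*\big(\psi(\norm v)-17s^2\norm v\big).
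\]
Note that $68s^2\le1$. If $\norm v\ge68s^2$, then $\norm v/(1+\norm v)\ge34s^2$, so the bracket is at least $\psi(\norm v)/2$. Otherwise $\lambda^*\le4\lambda$, and $\ip v\Gamma\ge\lambda\psi(\norm v)-4\cdot17\cdot68\,s^4\lambda$.
\end{proof}

\section{Claims Used for Gradient Estimation}\label{app:claims}

\begin{proof}[Proof of Claim~\ref{claim:span}]
Imagine that Step 1 continues forever, and consider the rounds with $\xi_t=0$. Whether round $t$ is one of them is independent of $y_t$. The gradients reported in these rounds are therefore i.i.d., with mean $c$ and total variance at most $\sigma^2$. Split the first $n_1n_2$ of them into $n_2$ groups of size $n_1$. By Chebyshev's inequality, each group average is within $\eps/2$ of $c$ with probability at least $1/2$. So some average is this close with probability $1-\delta/8$.

The number of rounds with $\xi_t=0$ in the actual Step 1 stochastically dominates a binomial variable of mean at least $8n_1n_2$. By the Chernoff bound, it is below $n_1n_2$ with probability at most $e^{-n_1n_2}\le\delta/8$. Outside this event, all the group averages lie in $V$.
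\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:var}]
Each $e=e_j$ is uniform on the unit sphere of $V$ and is independent of $\zeta$. For a unit vector $u\in\R^d$ and an integer $i\ge1$,
\[
\E\ip eu^{2i}\le\frac{(2i-1)!!}{k(k+2)\cdots(k+2i-2)}\le\frac{(2i-1)!!}{k^i}.
\]
Comparison with a standard Gaussian gives $\E\exp(k\ip eu^2/4)\le\sqrt2$. Fix a point $p$. Since $\Sigma(p)$ has trace at most $\sigma^2$, the quantity $e^\top\Sigma(p)e/\sigma^2$ is at most a convex combination of such squares. By Jensen's and Markov's inequalities, the event $\mathcal B(p,e)=\{e^\top\Sigma(p)e>\ell\sigma^2/k\}$ has probability at most $\sqrt2\exp(-\ell/4)$. This covers $p=x$. By independence, it also covers $p=x+\rho\zeta$.

Now let $t\in[0,1]$. Given $e$, the density of $\zeta+te$ with respect to $\zeta$ is $\exp(t\ip\zeta e-t^2/2)$, which has second moment $\exp(t^2)$. By the Cauchy--Schwarz inequality,
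\[
\pr\big[\mathcal B(x+\rho\zeta+t\rho e,e)\big]\le\big(\sqrt2\exp(1-\ell/4)\big)^{1/2}\le2\exp(-\ell/8).
\]
A union bound over the $k(M+1)$ pairs gives a failure probability of at most $\delta/4$.
\end{proof}

\section{Regularity of the Hard Function}\label{app:smooth}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
The first two derivatives of $\phi$, $\chi$ and $\kappa$ have operator norms bounded independently of the dimension. The same holds for $h_j$, $g_j$, $U$ and $\rho_j(a)=r(a-j)-r(a-j-1)$, and these four are also bounded by $1$ in norm. The function $\Phi$ is a sum of constant multiples of the terms
\[
\phi(x_j-g_j\theta_j),\qquad(1-h_j)\rho_j(a),\qquad\kappa(x_j-\theta_j),\qquad\phi(z-U(a)),\qquad-a+2r(a-T-1).
\]
By the chain and product rules, each term has a Hessian of norm at most $C$.

Each block $x_j$ appears in at most five terms. The gate $g_j$ depends on $(a,z)$ only where $|a-j|\le1/4$, and $\rho_j$ is locally constant outside $[j-1/8,\,j+9/8]$. So near any point, $a$ and $z$ also appear nontrivially in a bounded number of terms. For a vector $v$, each term contributes to $|v^\top\nabla^2\Phi\,v|$ at most $C$ times the squared norm of $v$ on that term's variables. Summing gives $|v^\top\nabla^2\Phi\,v|\le L_0\norm v^2$.

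At the origin, $U=0$ and $V=0$, so $\Phi(0)\le\sqrt2\,T+K_1$. Everywhere, $\phi\ge1$, $\kappa\le1$ and
\[
V\ge-a+2\max\{a-T-9/8,\,0\}=|a-T-9/8|-T-9/8 .
\]
Hence $\Phi\ge-CT$. Finally, $\phi(y)\ge\norm y$, so $\Phi$ tends to infinity with the norm of its argument and attains its minimum.
\end{proof}

\end{document}
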